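\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\code}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Cutting corners and obstructions to closed-convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Some neural codes are realized by convex open sets but not by convex closed sets. Chan, Johnston, Lent, Ruys de Perez, and Shiu explained the known examples through rigid structures, and deduced that a code is not closed-convex when its containment graph is a cycle in which consecutive triples intersect. We give short, self-contained proofs of these criteria. For the cycle criterion, we take the smallest ball about the origin that meets the region of every maximal codeword, and cut a corner at the last point of contact. Replacing the ball by an ellipsoid yields their test for rigidity, with one hypothesis corrected, and their receptive-field criterion. Finally, we prove both directions of their characterization of nondegeneracy by moving a point along a line.
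\end{abstract}

\maketitle

\section{Introduction}

Why can some patterns of intersection be formed by convex open sets, but not by convex closed sets? The question comes from the study of {\em neural codes}, which record the groups of neurons that fire together when each neuron responds to its own region of space. The first code of this kind was found by Cruz {\em et al.}~\cite{CGIK}, and three more were found by Goldrup and Phillipson~\cite{GP}.

A general explanation is due to Chan {\em et al.}~\cite{CJLRS}. Their main result is that a code is not closed-convex if two {\em rigid structures} overlap in a disconnected set of codewords (Theorem~\ref{thm:rigid} below). Its concrete form is the {\em cycle criterion} (Theorem~\ref{thm:cycle}), which is read off from a graph. Rigid structures were later used by Jeffs to separate open, closed, and nondegenerate embedding dimensions~\cite{Jeffs}.

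The only earlier proof of the cycle criterion that we know is the original one. It first shows that paths of codewords are rigid. This takes a lemma on unions of two convex sets, an analysis of the interval occupied by each neuron, an induction along a chain of receptive fields, and a reduction that adds redundant neurons~\cite[\S4.2]{CJLRS}. The cycle is then split into two rigid structures. Our proof uses none of these steps. It makes one extremal choice and examines one line segment, and its only lemma has a two-sentence proof. The same lemma gives Theorem~\ref{thm:rigid} at once.

To apply Theorem~\ref{thm:rigid} to other codes, one still needs a test for rigidity. We observe that the intersection condition in this test makes a union of receptive fields locally convex. This leads to a short proof that works for all connected graphs (Proposition~\ref{prop:rigid}), and also to the second criterion of Chan {\em et al.} (Theorem~\ref{thm:RF}). Two statements in~\cite{CJLRS} need small corrections, for which we give counterexamples (Remarks~\ref{rem:triangle} and~\ref{rem:path}).

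Our arguments draw on several earlier ideas. Cutting a corner to contradict a minimum distance is the method of~\cite{CGIK,GP}, of~\cite[Example~2.13]{JLY}, and of~\cite[Lemma~4.21 and Theorem~5.1]{CJLRS}. There, the corner is specified in advance. We instead let a growing ball select it, in the spirit of Wegner's sweeping argument for nerves~\cite{Wegner}. The passage from local to global convexity is the theorem of Tietze~\cite{Tietze} and Nakajima~\cite{Nakajima}; see~\cite{BK} for a modern account. We prove the case that we use.

The article is organized as follows. Section~\ref{sec:background} fixes notation. Section~\ref{sec:rigid} treats rigid structures and the cycle criterion, and Section~\ref{sec:RF} treats the receptive-field criterion. Section~\ref{sec:nondeg}, which can be read independently of those two, proves the nondegeneracy theorem of~\cite{CJLRS}. Section~\ref{sec:discussion} is a brief discussion.

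\section{Background} \label{sec:background}

In this section, we recall codes and their containment graphs. Terminology follows~\cite{CJLRS}, and our references to that article are to its arXiv version.

\subsection{Codes and realizations}

A {\em neural code} is a family $\code$ of subsets of $[n]=\{1,\dots,n\}$, called {\em codewords}. As in~\cite{CJLRS}, we assume that $\emptyset\in\code$ and that the stimulus space is all of $\R^d$. We abbreviate $\{1,2,3\}$ to $123$.

\begin{definition}
Let $\calU=\{U_i\}_{i=1}^n$ be a collection of subsets of $\R^d$. The {\em codeword at} $x\in\R^d$ is $c(x):=\{i\mid x\in U_i\}$, and $\calU$ {\em realizes} the code ${\rm code}(\calU):=c(\R^d)$. The {\em atom} of $\sigma$ is $c^{-1}(\sigma)$. A code is {\em closed-convex} if some collection of closed convex sets realizes it.
\end{definition}

We write $U_\sigma:=\bigcap_{i\in\sigma}U_i$, with $U_\emptyset:=\R^d$. When the sets $U_i$ are closed, each point $x$ is the center of an open ball $B_x$ that avoids every $U_i$ not containing $x$. Thus,
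\begin{equation} \label{eq:near}
c(y)\subseteq c(x) \quad \text{for all } y\in B_x .
\end{equation}

\subsection{Containment graphs}

\begin{definition}
For a set $\calD$ of codewords, the {\em codeword-containment graph} $G(\calD)$ has vertex set $\calD$, and two vertices are adjacent when one properly contains the other.
\end{definition}

The next lemma is a variant of~\cite[Lemma~2.1]{JLY}.

\begin{lemma} \label{lem:connected}
If the sets $U_i$ are closed and $Y\subseteq\R^d$ is connected, then $G(c(Y))$ is connected.
\end{lemma}

\begin{proof}
Assign to each $x\in Y$ the component of $G(c(Y))$ that contains $c(x)$. By~\eqref{eq:near}, this assignment is locally constant, so it is constant.
\end{proof}

\section{Ruling out closed-convexity with rigid structures} \label{sec:rigid}

In this section, we state the two main criteria and prove the first (Section~\ref{sec:criteria}). We then prove the cycle criterion (Section~\ref{sec:cycle}) and a test for rigidity (Section~\ref{sec:test}).

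\subsection{The criteria} \label{sec:criteria}

\begin{definition} \label{def:rigid}
Let $\code$ be a code, and let $\emptyset\neq R\subseteq[n]$. In a realization of $\code$, the {\em regions} of the pairs $(R,\cap)$ and $(R,\cup)$ are $U_R$ and $\bigcup_{i\in R}U_i$, respectively. The {\em codewords} of these pairs are the members of $\code$ that contain $R$ and that meet $R$, respectively. A pair is a {\em rigid structure} if its region is convex in all closed-convex realizations of $\code$. The codewords common to two rigid structures form their {\em distinguished subcode}.
\end{definition}

In~\cite[Definition~4.1]{CJLRS}, rigidity may be tested after restricting $\code$ to some set of neurons containing $R$. This gives the same notion, because that set may be $[n]$, and every realization of $\code$ restricts to a realization of the restricted code.

\begin{theorem}[{Rigid-structure criterion~\cite[Theorem~4.12]{CJLRS}}] \label{thm:rigid}
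If a code $\code$ has two rigid structures whose distinguished subcode has a disconnected containment graph, then $\code$ is not closed-convex.
\end{theorem}

\begin{proof}
In a closed-convex realization, the two regions intersect in a convex set $Y$. A point lies in $Y$ exactly when its codeword is in the distinguished subcode, so this subcode is $c(Y)$. By Lemma~\ref{lem:connected}, its graph is connected.
\end{proof}

\begin{theorem}[{Cycle criterion~\cite[Theorem~4.15]{CJLRS}}] \label{thm:cycle}
Let $\code$ be a code for which $G(\code\smallsetminus\{\emptyset\})$ is a cycle of length at least $4$. If every three consecutive codewords on the cycle share a neuron, then $\code$ is not closed-convex.
\end{theorem}

\begin{example}
The nonempty codewords of the code $C15$ from~\cite{GP} are, in cyclic order,
\[
12,\ \mathbf{123},\ 23,\ \mathbf{234},\ 34,\ \mathbf{345},\ 45,\ \mathbf{145},\ 15,\ \mathbf{125},
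\]
with the maximal ones in bold. Consecutive triples intersect, so $C15$ is not closed-convex.
\end{example}

\begin{remark} \label{rem:triangle}
The statement in~\cite{CJLRS} does not mention the length of the cycle, and its proof discards length $3$ as incompatible with the hypotheses. That case must instead be excluded by assumption: the code $\{123,12,1,\emptyset\}$ gives a triangle with nonempty intersection, and three nested closed intervals realize it.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:cycle}} \label{sec:cycle}

The idea is to grow a ball about the origin until it meets the atom of every maximal codeword. Just inside the last point of contact, a short chord passes between two incomparable codewords and meets no others.

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
The cycle has no triangle, so no three nonempty codewords form a chain. Hence the containments alternate around the cycle, and every second codeword is maximal.

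Suppose that $\code$ has a closed-convex realization. For each maximal codeword $\mu$, choose a point $x_\mu\in U_\mu$ of least norm. These points are distinct, because $c(x_\mu)=\mu$. Among them, let $x=x_\rho$ have the greatest norm. Near $\rho$, the cycle reads
\[
\mu\ \supsetneq\ \sigma\ \subsetneq\ \rho\ \supsetneq\ \tau\ \subsetneq\ \nu ,
\]
where $\sigma$ and $\tau$ are incomparable, and $\mu$ and $\nu$ are maximal and different from $\rho$ (possibly $\mu=\nu$). Take $t\in(0,1)$ so small that $B_x$ contains the points
\[
y:=(1-t)x+tx_\mu\in U_\sigma
\qquad\text{and}\qquad
z:=(1-t)x+tx_\nu\in U_\tau .
\]
As Euclidean balls are strictly convex, $|y|<|x|$ and $|z|<|x|$. Every point $w$ of the segment $[y,z]$ now satisfies
\[
\emptyset\ \neq\ \sigma\cap\tau\ \subseteq\ c(w)\ \subsetneq\ \rho .
\]
Indeed, $w\in U_{\sigma\cap\tau}$ by convexity, $c(w)\subseteq\rho$ by~\eqref{eq:near}, and $w\notin U_\rho$ because $|w|<|x|$. So $c(w)$ is a neighbor of $\rho$ on the cycle, that is, $\sigma$ or $\tau$. In particular, $c(y)=\sigma$ and $c(z)=\tau$. Thus $c([y,z])=\{\sigma,\tau\}$ has a disconnected graph, contrary to Lemma~\ref{lem:connected}.
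\end{proof}

\subsection{A test for rigidity} \label{sec:test}

The following result supplies rigid structures for Theorem~\ref{thm:rigid}. Its last assertion is~\cite[Proposition~4.18]{CJLRS}, corrected as explained in Remark~\ref{rem:path}.

\begin{proposition} \label{prop:rigid}
Let $\code$ be a code, let $\emptyset\neq R\subseteq[n]$, and let $\calD$ be the set of codewords that meet $R$. Then $(R,\cup)$ is a rigid structure, provided that:
\begin{itemize}
\item[(i)] $G(\calD)$ is connected, and
\item[(ii)] for each $\rho\in\calD$, the members of $\calD$ contained in $\rho$ share a neuron of $R$.
\end{itemize}
In particular, $(R,\cup)$ is rigid if $G(\calD)$ is a path on which every three consecutive codewords share a neuron of $R$.
\end{proposition}

\begin{example}
Consider the code $C6=\{\mathbf{123},\mathbf{125},\mathbf{145},\mathbf{234},12,15,23,4,\emptyset\}$ from~\cite{GP}. The codewords meeting $R=1235$ form the path $145,15,125,12,123,23,234$, and Proposition~\ref{prop:rigid} shows that $(R,\cup)$ is rigid. With $(4,\cap)$, it yields the distinguished subcode $\{145,234\}$. So $C6$ is not closed-convex.
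\end{example}

Call a set $K$ {\em locally convex} if each of its points is the center of an open ball $B$ for which $K\cap B$ is convex. We need the Tietze--Nakajima theorem only for finite unions of convex sets, where the argument of Section~\ref{sec:cycle} applies with an ellipsoid in place of the ball.

\begin{lemma} \label{lem:local}
Let $K$ be the union of finitely many closed convex sets $K_1,\dots,K_m$ in $\R^d$. If $K$ is connected and locally convex, then $K$ is convex.
\end{lemma}

\begin{proof}
Fix $a,b\in K$. Let $f(x):=|x-a|+|x-b|$, and for $r\geq|a-b|$ let $E_r:=\{x\mid f(x)\leq r\}$. The sets $K_s\cap E_r$ are closed and convex. Hence a path joins $a$ to $b$ in $K\cap E_r$ exactly when some sequence of the sets $K_s$ leads from $a$ to $b$ with consecutive members meeting in $E_r$, and then the path can be chosen polygonal. Such a sequence exists for large $r$, as $K$ is connected. There is a least such $r$, as $f$ attains a minimum on each of the finitely many nonempty sets $K_s\cap K_t$. Choose a polygonal path for this $r$, with consecutive vertices distinct.

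Suppose that $r>|a-b|$. Then $E_r$ is a solid ellipsoid with $a$ and $b$ in its interior. By strict convexity, the path touches the boundary only at vertices. Cut off each such corner by a short chord between its two edges. The chords lie in $K$, by local convexity, and they lie in the interior of $E_r$, as their endpoints do. So the maximum of $f$ on the new path is less than $r$, a contradiction. Therefore $E_r$ is the segment $[a,b]$, and the path covers it.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
In a closed-convex realization, let $K:=\bigcup_{i\in R}U_i=\bigcup_{\tau\in\calD}U_\tau$. The sets $U_\tau$ are nonempty and convex, and adjacent codewords give nested sets, so $K$ is connected by~(i). Given $x\in K$, let $j\in R$ be the neuron that~(ii) provides for $\rho=c(x)$. By~\eqref{eq:near}, we have $K\cap B_x=U_j\cap B_x$, which is convex. So $K$ is convex, by Lemma~\ref{lem:local}.

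For the last assertion, note that~(ii) involves only $\rho$ and its neighbors. At an inner vertex of the path, it holds by hypothesis. At an end, there are at most two such codewords, they are nested, and the smaller one meets $R$.
\end{proof}

\begin{remark} \label{rem:path}
In~\cite[Proposition~4.18]{CJLRS}, the shared neuron is not required to lie in $R$. Without this requirement the statement is false. The rectangles
\[
U_1=[0,2]\times[0,1],\qquad U_2=[0,1]\times[0,2],\qquad U_3=[0,2]\times[0,2]
\]
realize $\{123,13,23,3,\emptyset\}$. The codewords meeting $R=12$ form the path $13,123,23$ and share the neuron $3$, yet $U_1\cup U_2$ is not convex. The rigid structures used in~\cite[Table~1 and Theorem~4.31]{CJLRS} do satisfy the corrected hypothesis.
\end{remark}

\section{Ruling out closed-convexity with receptive-field relationships} \label{sec:RF}

In this section, we show that the second criterion of Chan {\em et al.} is another instance of local convexity.

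\begin{theorem}[{\cite[Theorem~5.1]{CJLRS}}] \label{thm:RF}
A code is not closed-convex if it has neurons $i,j,k,\ell,m$ such that:
\begin{itemize}
\item[(i)] each of $ijk$, $ijm$, and $k\ell m$ is contained in a codeword;
\item[(ii)] neither $ijk\ell$ nor $ijkm$ is contained in a codeword; and
\item[(iii)] codewords containing $k$ meet $\{j,\ell\}$, and codewords containing $j$ meet $\{i,k\}$.
\end{itemize}
\end{theorem}

\begin{proof}
In a closed-convex realization, $K:=U_{ij}\cup U_k$ is connected, because $U_{ijk}\neq\emptyset$. If $x$ lies in only one of $U_{ij}$ and $U_k$, then $K$ agrees with that set on $B_x$. If $x$ lies in both, then $B_x$ avoids $U_\ell$ by~(ii), and so $K\cap B_x=U_j\cap B_x$ by~(iii). Hence $K$ is convex, by Lemma~\ref{lem:local}. But then the convex set $K\cap U_m$ is the union of the closed sets $U_{ijm}$ and $U_{km}$, which are nonempty by~(i) and disjoint by~(ii). This is impossible.
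\end{proof}

The neural-ideal form of this criterion in~\cite{CJLRS} restates the same hypotheses. Indeed, $\prod_{i\in\sigma}x_i\prod_{j\in\tau}(1+x_j)$ lies in the neural ideal exactly when every codeword containing $\sigma$ meets $\tau$~\cite[Lemma~4.2]{CIVY}.

\section{Nondegenerate realizations} \label{sec:nondeg}

In this section, we determine when closures and interiors realize the same code. The relevant definition is due to Cruz {\em et al.}~\cite{CGIK}.

\begin{definition} \label{def:nondeg}
A collection $\calU=\{U_i\}_{i=1}^n$ in $\R^d$ is {\em nondegenerate} if:
\begin{itemize}
\item[(i)] whenever an atom meets an open set, the intersection has nonempty interior; and
\item[(ii)] $\bigcap_{i\in\rho}\partial U_i\subseteq\partial (U_\rho)$ whenever $\emptyset\neq\rho\subseteq[n]$.
\end{itemize}
\end{definition}

The forward implication below is from~\cite[Theorem~2.12]{CGIK}, and the converse is from~\cite{CJLRS}.

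\begin{theorem}[{\cite[Theorem~3.1]{CJLRS}}] \label{thm:nondeg}
Let $\calU=\{U_i\}_{i=1}^n$ consist of convex subsets of $\R^d$ that are all open or all closed. Let $V_i$ and $F_i$ be the interior and the closure of $U_i$. Then $\calU$ is nondegenerate if and only if $\{V_i\}$ and $\{F_i\}$ realize the same code.
\end{theorem}

Like the original proof, ours uses a standard fact~\cite[Theorem~6.1]{Rockafellar}: if $y\in V_i$ and $w\in F_i$, then $[y,w]\smallsetminus\{w\}\subseteq V_i$. We shorten the argument by extending such a segment past its endpoint, which handles open and closed sets together.

\begin{proof}
We show that each of the two properties is equivalent to the following:
\begin{equation} \label{eq:nerve}
F_\tau\neq\emptyset\ \Longrightarrow\ V_\tau\neq\emptyset,
\qquad\text{for all }\tau\subseteq[n].
\end{equation}

Equality of the codes implies~\eqref{eq:nerve}, since an intersection indexed by $\tau$ is nonempty exactly when some codeword contains $\tau$. Next, assume that $\calU$ is nondegenerate, and let $x\in F_\tau$. In the closed case, the atom containing $x$ has an interior point by~(i), and this point is in $V_\tau$. In the open case, let $\rho:=\{i\in\tau\mid x\in\partial U_i\}$. By~(ii), or trivially if $\rho=\emptyset$, the point $x$ is in the closure of $V_\rho$. So its neighborhood $V_{\tau\smallsetminus\rho}$ meets $V_\rho$, and again $V_\tau\neq\emptyset$.

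Conversely, assume~\eqref{eq:nerve}. Let $x\in\R^d$, and let $\sigma\subseteq\tau$ be its codewords in $\{V_i\}$ and $\{F_i\}$, respectively. Choose $y\in V_\tau$, and let $x_t:=x+t(y-x)$. For small $|t|$, the point $x_t$ remains in $V_\sigma$ and outside each $F_i$ with $i\notin\tau$. For $i\in\tau\smallsetminus\sigma$, the standard fact gives $x_t\in V_i$ when $t>0$. It also gives $x_t\notin F_i$ when $t<0$, as otherwise $x\in V_i$. Thus, for small $|t|$,
\[
\text{in both collections, $x_t$ has codeword $\tau$ if $t>0$, and codeword $\sigma$ if $t<0$.}
\]
As $x$ was arbitrary, the two codes are equal. Also, a point with codeword $\rho$ in both collections lies in $V_\rho\smallsetminus\bigcup_{i\notin\rho}F_i$, which is an open subset of the atom of $\rho$ in $\calU$. Since $c(x)$ is $\sigma$ or $\tau$, the point $x$ is a limit of interior points of its own atom, which proves~(i). Finally, if $\rho\neq\emptyset$ and $x\in\bigcap_{i\in\rho}\partial U_i$, then $\rho\subseteq\tau\smallsetminus\sigma$. So $x_t$ lies in $U_\rho$ for small $t>0$ and outside it for small $t<0$, which proves~(ii).
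\end{proof}

\section{Discussion} \label{sec:discussion}

The proof of the cycle criterion shows where closed and open realizations part ways. For closed sets, a growing ball has a point of first contact with each maximal atom, and no new neuron fires near that point. Both facts can fail for open sets. In the open realization of $C15$ by five half-disks~\cite{GP,JLY}, all of the maximal atoms approach the common center and none contains it.

Other codes are known to be non-closed-convex by a different route, in which one passes to a planar section and applies an obstruction to open-convexity~\cite{GJMS,Liu}. We have not treated these codes. It would be interesting to know whether a suitable point of last contact detects them as well.

\end{document}
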